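\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\ult}{\mathrm{ult}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{The cardinal invariants of the $\sigma$-monotone ideal of $\ell^p$ can depend on $p$}
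\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The monotone subsets of a metric space $X$ generate a $\sigma$-ideal $\Mon(X)$.
We show that $\non(\Mon(\ell^p))$ and $\cov(\Mon(\ell^p))$ are constant for $1\le p\le 2$, and that consistently they take pairwise different values for the plane, Hilbert space, the Urysohn space and any finitely many spaces $\ell^p$ with $2<p<\infty$.
The main step is a Ramsey theorem for arbitrary maps from finite subsets of $\ell^p$ to $\ell^q$.
For Hilbert space and the Urysohn space, this settles a question of Hru\v{s}\'ak--Zindulka.
\end{abstract}

\section{Introduction}

A metric space is \emph{$c$-monotone} if it has a linear order such that $d(x,y)\le c\,d(x,z)$ whenever $x<y<z$, and \emph{monotone} if it is $c$-monotone for some $c$.
Such spaces were introduced by Zindulka~\cite{Zin12}, and they are used to construct Lipschitz maps onto cubes~\cite{KMZ14}.

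Let $\Mon(X)$ be the $\sigma$-ideal generated by the monotone subsets of $X$.
Earlier work on its cardinal invariants has concentrated on the plane.
\begin{enumerate}
\item $\add(\Mon(\R^2))=\omega_1$ and $\cof(\Mon(\R^2))=\mathfrak c$, while $\non$ and $\cov$ agree with those of the ideal $\mathsf{SP}$ of $\sigma$-strongly porous sets (Hru\v{s}\'ak--Zindulka \cite{HZ12}).
\item Separable metric spaces of size less than $\mathfrak m_{\sigma\text{-linked}}$ are $\sigma$-monotone.
Each of $\non(\Mon(\R^2))<\mathfrak m_{\sigma\text{-centered}}$, $\cov(\Mon(\R^2))<\mathfrak c$ and $\cof(\mathcal N)<\cov(\Mon(\R^2))$ is consistent (Hru\v{s}\'ak--Zindulka \cite{HZ12}).
\item Consistently, $\non(\mathsf{SP})<\add(\mathcal N)$ (Guzm\'an--Hru\v{s}\'ak--Mart\'inez-Celis \cite{GHM17}).
\end{enumerate}

Hru\v{s}\'ak--Zindulka~\cite{HZ12} asked how the invariants of $\Mon(X)$ behave for other spaces $X$, such as Hilbert space and the Urysohn space $\U$.
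If a separable space contains a bi-Lipschitz copy of the plane, then restriction to that copy gives $\add=\omega_1$ and $\cof=\mathfrak c$.
So the question concerns $\non$ and $\cov$.

We determine which inequalities between these cardinals are provable for $\R^2$, for $\U$ and for all the spaces $\ell^p$.
Put
\[
X_0=\R^2,\qquad X_p=\ell^p\quad(1\le p<\infty),\qquad X_\infty=c_0,\qquad I=\{0\}\cup[2,\infty].
\]
In ZFC, $\non(\Mon(X_p))$ is non-increasing in $p$ and $\cov(\Mon(X_p))$ is non-decreasing.
Both are constant on $[1,2]$, and $\U$ behaves like $c_0$ (Theorem~\ref{thm:zfc}).
Conversely, every non-increasing function from $I$ to the regular uncountable cardinals can be forced to be $p\mapsto\non(\Mon(X_p))$ (Theorem~\ref{thm:non}).
For finitely many indices we can separate the covering numbers at the same time (Theorem~\ref{thm:cov}).
For example, it is consistent that
\[
\begin{aligned}
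&\non(\Mon(\U))<\non(\Mon(\ell^3))<\non(\Mon(\ell^2))<\non(\Mon(\R^2))\\
&\qquad<\cov(\Mon(\R^2))<\cov(\Mon(\ell^2))<\cov(\Mon(\ell^3))<\cov(\Mon(\U)).
\end{aligned}
\]

We write $B(y,r)$ for the closed ball.
A \emph{$D$-copy} of a metric space $P$ is the image of a map $e$ such that, for some $s>0$,
\[
s\,d(x,y)\le d(e(x),e(y))\le Ds\,d(x,y)\qquad(x,y\in P).
\]
A set is \emph{$C$-ultrametric} if every finite sequence $y_0,\dots,y_n$ of its points, which we call a chain, satisfies
\[
d(y_0,y_n)\le C\max_{i<n}d(y_i,y_{i+1}).
\]
We use three elementary facts about monotone sets; see also \cite{NZ12,HZ12}.
\begin{enumerate}[(M1)]
\item By compactness, a set is $c$-monotone if all its finite subsets are.
It follows that the closure of a $c$-monotone set is $c$-monotone.
\item A $C$-ultrametric set is $C$-monotone.
For a finite set, let $u(x,y)$ be the minimum, over chains from $x$ to $y$, of the length of the longest step.
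Then $u$ is an ultrametric with $u\le d\le Cu$, and any order in which the $u$-balls are intervals is a witness.
\item The vertices of a regular $3n$-gon on the unit circle are not $c$-monotone if $n>3c$.
To see this, let $x<y<z$ be vertices forming an equilateral triangle.
The arc from $x$ to $z$ that avoids $y$ has adjacent vertices $v,v'$ with $v<y<v'$, and $d(v,y)\ge1$, $d(v,v')\le 3/n$.
\end{enumerate}
By (M1) and (M3), monotone subsets of $X_p$ are nowhere dense, so $\Mon(X_p)$ is a proper ideal.

The consistency results rest on a finite statement (Theorem~\ref{thm:ramsey}).
For $q<p$ in $I$, every map from a suitable finite subset of $X_p$ to $X_q$ sends some almost exact copy of a prescribed configuration to a $2900$-ultrametric set.
Informally, $X_q$ cannot keep track of all the long cycles of $X_p$ at once.

The closest geometric results are the metric cotype theorem of Mendel--Naor~\cite{MN08} and its consequence, due to Naor~\cite{Nao12}, that $L_p$ has no quasisymmetric embedding into $L_q$ when $p>\max\{q,2\}$.
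We borrow from \cite{MN08} the idea of comparing a long move in a few coordinates with a short move in all of them.
Non-embeddability alone is not enough for forcing, since we must control the whole image of a configuration, with a constant independent of its size.
A structural Ramsey theorem was used earlier to separate covering numbers by Geschke--Goldstern--Kojman~\cite{GGK04}.

Throughout, $g=(g_1,\dots,g_n)$ is a vector of independent standard Gaussian variables.
We need the following standard results~\cite{BLM13,Ver18}.
\begin{enumerate}[(G1)]
\item (Sudakov--Fernique.) If two separable centered Gaussian processes satisfy $\E(G_y-G_{y'})^2\le\E(H_y-H_{y'})^2$ for all $y,y'$, then $\E\sup_yG_y\le\E\sup_yH_y$.
\item (Poincar\'e.) If $W:\R^n\to\R$ is $a$-Lipschitz for the Euclidean norm, then $\operatorname{Var}W(g)\le a^2$.
\item (L\'evy.) Let $\varepsilon,\eta>0$ and let $n$ be large.
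Then the $\eta$-neighborhood of any Borel subset of $S^{n-1}$ of normalized measure at least $\varepsilon$ has measure greater than $1-\varepsilon$.
\end{enumerate}

As usual, if $\mathcal J$ is a proper ideal on $X$ containing the singletons, then
\begin{enumerate}
\item $\non(\mathcal J)$ is the least size of a subset of $X$ that is not in $\mathcal J$;
\item $\cov(\mathcal J)$ is the least number of members of $\mathcal J$ that cover $X$.
\end{enumerate}

\section{\texorpdfstring{$\non(\Mon(\ell^1))=\non(\Mon(\ell^2))$}{non(Mon(l1)) = non(Mon(l2))}}

The provable relations come from known embeddings.

\begin{thm}\label{thm:zfc}
Let $1\le q\le p\le\infty$. Then
\[
\begin{aligned}
&\non(\Mon(X_p))\le\non(\Mon(X_q))\le\non(\Mon(\R^2)),\\
&\cov(\Mon(X_p))\ge\cov(\Mon(X_q))\ge\cov(\Mon(\R^2)).
\end{aligned}
\]
If $p\le2$, then $\Mon(X_p)$ and $\Mon(X_q)$ have the same $\non$ and the same $\cov$.
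So do $\Mon(c_0)$ and $\Mon(\U)$.
\end{thm}
\begin{proof}
Write $X\preceq Y$ if there are a map $e:X\to Y$ and $\theta>0$ such that $d(e(x),e(y))$ is within constant factors of $d(x,y)^\theta$.
Preimages of monotone sets under such a map are monotone.
Hence $X\preceq Y$ implies $\non(\Mon(Y))\le\non(\Mon(X))$ and $\cov(\Mon(Y))\ge\cov(\Mon(X))$.

Clearly $\R^2\preceq X_q$.
Every separable metric space embeds isometrically into $\U$, and has a bi-Lipschitz embedding into $c_0$ by Aharoni's theorem~\cite{Aha74}.
For $q<p<\infty$, the space $(\R,|x-y|^{q/p})$ has a bi-Lipschitz embedding into some $\R^N$ by Assouad's theorem~\cite{Ass83}.
Normalizing it to send $0$ to $0$ and applying it in every coordinate gives $\ell^q\preceq\ell^p$; see~\cite{AB15}.

It remains to check that $\ell^2\preceq\ell^1$, for which we use the maps of Nowak~\cite{Now06}.
Since the Gaussian kernel is positive definite, for every $k\in\Z$ there is a map $G_k$ from $\ell^2$ to its unit sphere with $\langle G_kx,G_ky\rangle=\exp(-4^{-k}\norm{x-y}_2^2)$.
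Then $\norm{G_kx-G_ky}_2$ is comparable to $\min\{1,2^{-k}\norm{x-y}_2\}$.
On the unit sphere, the Mazur map $Mz=(z_i|z_i|)_i$ satisfies
\[
\tfrac12\norm{z-w}_2^2\le\norm{Mz-Mw}_1\le2\norm{z-w}_2.
\]
Put $e(x)=\bigl(2^{k/2}(MG_kx-MG_k0)\bigr)_{k\in\Z}\in\ell^1(\ell^1)$.
Summing two geometric series bounds $\norm{e(x)-e(y)}_1$ by a constant times $\norm{x-y}_2^{1/2}$.
One term with $2^k$ comparable to $\norm{x-y}_2$ gives the matching lower bound.
\end{proof}

\section{\texorpdfstring{$\ell^p\to(\ult)_{\ell^q}$}{lp -> (ult) lq}}

Write $X\to(\ult_C)_Y$ if, for every finite $P\subseteq X$, every $D>1$ and every $k\in\omega$, there is a finite $K\subseteq X$ with the following property:
\begin{quote}
for all maps $f_1,\dots,f_k:K\to Y$ there is a $D$-copy $P'\subseteq K$ of $P$ such that every $f_j[P']$ is $C$-ultrametric.
\end{quote}
The maps are arbitrary, so a $D'$-copy of such a $K$ has the same property with $DD'$ in place of $D$.
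In particular, the case $k=1$ implies the general case: apply it $k$ times with $D^{1/k}$ to get a sequence of configurations, and treat the maps one at a time, passing to a smaller copy each time.

The first lemma finds an ultrametric transversal for measures that look alike on balls.

\begin{lem}\label{lem:select}
Let $L\ge1$ and $\delta=(4L)^{-2L}$.
Suppose that $\mu_1,\dots,\mu_L$ are finitely supported probability measures on a metric space $Y$ and that
\begin{equation}\label{eq:close}
\mu_a(B(y,r))\le\mu_b(B(y,2r))+\delta\qquad(a,b\le L,\ y\in Y,\ r>0).
\end{equation}
Then there are points $y_a\in\supp\mu_a$ such that $\{y_1,\dots,y_L\}$ is $2048$-ultrametric.
\end{lem}
\begin{proof}
We may assume that $Y$ is finite, and then \eqref{eq:close} also holds for $r=0$.
For $0\le j\le2L$, put
\[
t_j=(4L)^{-j},\qquad r_j(y)=\min\{r\ge0:\mu_1(B(y,r))\ge t_j\}.
\]
Each $r_j$ is $1$-Lipschitz, and $r_{j+1}\le r_j$.
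For $j<2L$ we have $\delta\le t_{j+1}$, so \eqref{eq:close} gives
\begin{equation}\label{eq:mass}
\mu_a\bigl(B(y,2r_j(y))\bigr)\ge(4L-1)t_{j+1},\qquad
\mu_a\bigl(\{z:d(y,z)<\tfrac12r_{j+1}(y)\}\bigr)\le2t_{j+1}.
\end{equation}

Suppose first that there are $y$ and $j<2L$ such that, with $r=r_j(y)$, all $z\in B(y,2r)$ satisfy $r_{j+1}(z)>r/256$.
By \eqref{eq:mass} we can successively choose $y_a\in\supp\mu_a\cap B(y,2r)$ with $d(y_a,y_b)\ge\frac12r_{j+1}(y_b)$ for all $b<a$.
All mutual distances lie in $(r/512,4r]$, so these points are as required.

We may therefore assume that for all $y$ and $j<2L$ there is a $z\in B(y,2r_j(y))$ with $r_{j+1}(z)\le r_j(y)/256$.
Choose $y^*$ minimizing $\sum_{i\le 2L}128^ir_i(y^*)$, and put $\rho_i=r_i(y^*)$.
We claim that
\begin{equation}\label{eq:decay}
\rho_{j+1}\le\rho_j/16\qquad(j<2L).
\end{equation}
Starting from $z_j=y^*$, our assumption gives points $z_{j+1},\dots,z_{2L}$ with
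\[
r_i(z_i)\le256^{j-i}\rho_j,\qquad d(z_i,z_{i+1})\le2\cdot256^{j-i}\rho_j.
\]
Put $z=z_{2L}$. Then $d(z_i,z)\le3\cdot256^{j-i}\rho_j$ for $i\ge j$.
Hence $r_i(z)\le\rho_i+3\rho_j$ for $i\le j$, and $r_i(z)\le4\cdot256^{j-i}\rho_j$ for $i>j$.
By the minimality of $y^*$,
\[
128^{j+1}\rho_{j+1}
\le3\rho_j\sum_{i\le j}128^i+4\rho_j\sum_{i>j}128^i\,256^{j-i}
\le8\cdot128^j\rho_j.
\]
This proves \eqref{eq:decay}.

By \eqref{eq:mass}, there is a $y_a\in\supp\mu_a$ such that $s_a=d(y_a,y^*)$ lies in $[\frac12\rho_{2a-1},2\rho_{2a-2}]$.
Then $s_{a+1}\le s_a/4$ by \eqref{eq:decay}, so
\[
\tfrac34s_a\le d(y_a,y_b)\le\tfrac54s_a\qquad(a<b).
\]
If $a<b$ and $y_a\ne y_b$, then any chain between these points has a step joining $y_a$ to a different point, and this step has length at least $\frac34s_a$.
Thus $\{y_1,\dots,y_L\}$ is $\frac53$-ultrametric.
\end{proof}

In the next two lemmas $2\le q<\infty$, the norm is that of $\ell^q$, and $\lesssim$ hides constants depending only on $q$.

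\begin{lem}\label{lem:power}
If $z_1,\dots,z_n$ lie in the unit ball of $\ell^q$, then
\[
\E\sup_{\norm y\le1}\sum_{i\le n}g_i\norm{y-z_i}^q\lesssim n^{1-1/q}.
\]
\end{lem}
\begin{proof}
Put $\lambda=n^{1-1/q}$. For a coordinate $k$ and $t\in\R$, put
\[
Z_k(t)=\sum_ig_i\bigl(|t-z_i(k)|^q-|t|^q-|z_i(k)|^q\bigr),\qquad S_k=\sum_i|z_i(k)|^q.
\]
Then
\[
\sum_ig_i\norm{y-z_i}^q=\norm y^q\sum_ig_i+\sum_ig_i\norm{z_i}^q+\sum_kZ_k(y(k)).
\]
The first term contributes at most $\sqrt n\le\lambda$ to the expected supremum, and the second has mean zero.
The third is at most $\lambda+\sum_k\sup_t(Z_k(t)-\lambda|t|^q)$.
As $\sum_kS_k\le n$, it is enough to prove that
\begin{equation}\label{eq:coordinate}
\E\sup_t\bigl(Z_k(t)-\lambda|t|^q\bigr)\lesssim n^{-1/q}S_k.
\end{equation}

Put $a=(\sum_i|z_i(k)|^{2q-2})^{1/2}$ and $b=(\sum_i|z_i(k)|^2)^{1/2}$.
By the mean value theorem,
\[
\Bigl|\frac d{dt}\bigl(|t-s|^q-|t|^q\bigr)\Bigr|\lesssim|s|^{q-1}+|s||t|^{q-2}.
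\]
So $Z_k'(t)$ is a centered Gaussian variable with standard deviation at most $A(a+b|t|^{q-2})$, where $A$ depends only on $q$.
Let $\gamma=A|g_1|$. Using $Z_k(0)=0$ and $q\ge2$, we bound the left side of \eqref{eq:coordinate} by
\[
\begin{aligned}
\int_\R\E\bigl(|Z_k'(t)|-q\lambda|t|^{q-1}\bigr)_+dt
&\le\E\int_\R\Bigl[\bigl(\gamma a-\lambda|t|^{q-1}\bigr)_++\bigl(\gamma b|t|^{q-2}-\lambda|t|^{q-1}\bigr)_+\Bigr]dt\\
&\lesssim a^{q/(q-1)}\lambda^{-1/(q-1)}+b^q\lambda^{1-q}.
\end{aligned}
\]
Since $2q-2\ge q$, we have $a^{q/(q-1)}\le S_k$, and H\"older's inequality gives $b^q\le n^{q/2-1}S_k$.
The last expression is therefore at most $(n^{-1/q}+n^{1-q/2-1/q})S_k\le2n^{-1/q}S_k$.
\end{proof}

A \emph{bump} is a function on $\ell^q$ of the form
\[
h_{z,r}(y)=\min\bigl\{1,(2-\norm{y-z}/r)_+\bigr\}\qquad(z\in\ell^q,\ r>0).
\]
It is $\frac1r$-Lipschitz, it equals $1$ on $B(z,r)$, and its support is $B(z,2r)$.

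\begin{lem}\label{lem:bump}
Let $n\ge2$ and $J\subseteq\{1,\dots,n\}$.
If $h_i$ $(i\in J)$ are bumps whose supports have a common point, then
\[
\E\sup_{y\in\ell^q}\Bigl|\sum_{i\in J}g_ih_i(y)\Bigr|\lesssim n^{1-1/q}\log n.
\]
\end{lem}
\begin{proof}
Write $h_i=h_{z_i,r_i}$, and take the common point to be $0$, so that $\norm{z_i}\le2r_i$.
For $k\in\Z$, put
\[
J_k=\{i\in J:2^k\le r_i<2^{k+1}\},\qquad W_k=\sup_y\Bigl|\sum_{i\in J_k}g_ih_i(y)\Bigr|.
\]

We first show that $\E W_k\lesssim n^{1-1/q}$. By scaling we may assume that $k=0$.
For $i\in J_0$ we have $\norm{z_i}\le4$, and $h_i(y)=0$ when $\norm y\ge8$.
Also, $h_i(y)$ is a $1$-Lipschitz function of $\norm{y-z_i}^q$, because it is constant while this quantity is at most $1$.
The process is symmetric and vanishes when $\norm y=8$, so (G1) and Lemma~\ref{lem:power} give
\[
\E W_0\le2\,\E\sup_{\norm y\le8}\sum_{i\in J_0}g_ih_i(y)
\le2\,\E\sup_{\norm y\le8}\sum_{i\in J_0}g_i\norm{y-z_i}^q\lesssim n^{1-1/q}.
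\]
By (G2) we have $\operatorname{Var}W_k\le|J_k|$, and hence
\[
\E\max_kW_k\le\max_k\E W_k+\Bigl(\sum_k\operatorname{Var}W_k\Bigr)^{1/2}\lesssim n^{1-1/q}.
\]

Now let $y\ne0$ and $i\in J_k$.
If $2^k\le\norm y/8$, then $h_i(y)=0$.
If $2^k\ge n\norm y$, then $|h_i(y)-h_i(0)|\le1/n$.
At most $4+\log_2n$ values of $k$ remain. Thus for every $y$, including $y=0$,
\[
\Bigl|\sum_{i\in J}g_ih_i(y)\Bigr|
\le(4+\log_2n)\max_kW_k+\frac1n\sum_{i\in J}|g_i|
+\max_k\Bigl|\sum_{i\in J,\ r_i\ge2^k}g_ih_i(0)\Bigr|.
\]
The second term has expectation at most $1$.
The third has expectation at most $2\sqrt n$, by Doob's maximal inequality.
\end{proof}

\begin{lem}\label{lem:lp}
If $2\le q<p\le\infty$, then $X_p\to(\ult_{2048})_{\ell^q}$.
\end{lem}
\begin{proof}
Fix $P=\{v_1,\dots,v_L\}$ and $D>1$, and let $\delta$ be as in Lemma~\ref{lem:select}.
After a small perturbation of $P$ and a decrease of $D$, we may assume that $P\subseteq\R^m$.
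For large $n$, put
\[
T=n^{1/p}\log^2n,\qquad R=nT\bigl(1+\max_a\norm{v_a}_1\bigr),\qquad K=\Z^n\cap[-3R,3R]^n\subseteq X_p,
\]
where $1/\infty=0$.
Let $f:K\to\ell^q$. The estimates below are uniform in $f$.

Define $F:\R^n\to\ell^q$ by $F(x)=f(\lfloor x\rfloor)$ if $\lfloor x\rfloor\in K$, and $F(x)=0$ otherwise.
Here the integer part is taken in each coordinate.
For a bump $h$, the function $u_h(x)=\E\,h(F(x+g))$ is smooth, and
\[
\partial_iu_h(x)=\E\bigl[g_i\,h(F(x+g))\bigr].
\]
With the convention $\sup\emptyset=0$, put
\[
\Delta_i(x)=\sup\{|\partial_iu_h(x)|:h\text{ is a bump and }u_h(x)>\delta/2\}.
\]
This function is lower semicontinuous, with values in $[0,1]$. We claim that
\begin{equation}\label{eq:influence}
\sum_{i\le n}\Delta_i(x)\lesssim\delta^{-1}n^{1-1/q}\log n\qquad(x\in\R^n).
\end{equation}
Let $h_1,\dots,h_n$ be any bumps with $u_{h_i}(x)>\delta/2$.
Put $b_i=\partial_iu_{h_i}(x)$, and choose $\epsilon_i=\pm1$ with $\epsilon_ib_i=|b_i|$.
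For $z\in\ell^q$, let $J(z)=\{i:z\in\supp h_i\}$.
Lemma~\ref{lem:bump}, applied to the Gaussian variables $\epsilon_ig_i$, gives
\[
\sum_{i\in J(z)}|b_i|=\E\sum_{i\in J(z)}\epsilon_ig_i\,h_i(F(x+g))\lesssim n^{1-1/q}\log n.
\]
Average this over $z$ with respect to the law of $F(x+g)$.
Each $i$ belongs to $J(z)$ with probability greater than $\delta/2$, and \eqref{eq:influence} follows.

Choose independently a uniform point $x\in[-R,R]^n$ and a uniform injection $\pi:\{1,\dots,m\}\to\{1,\dots,n\}$. Put
\[
w_a=T\sum_{j\le m}v_a(j)e_{\pi(j)},\qquad
V_a=T\sum_{j\le m}|v_a(j)|\int_0^1\Delta_{\pi(j)}(x+tw_a)\,dt.
\]
We have $\norm{w_a}_1\le R/n$.
So, for fixed $\pi$ and $t$, the laws of $x+tw_a$ and $x$ are within $1/n$ in total variation.
Since $\pi(j)$ is uniform and independent of $x$, it follows from \eqref{eq:influence} that
\[
\E V_a=O(Tn^{-1/q}\log n)=O(n^{1/p-1/q}\log^3n)=o(1).
\]
For large $n$ we can therefore fix $x$ and $\pi$ such that $V_a\le\delta/10$ for all $a$.

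Put $\hat u_h=\max\{u_h,\delta/2\}$.
Integration along the segment from $x$ to $x+w_a$ gives $|\hat u_h(x+w_a)-\hat u_h(x)|\le V_a$ for every bump $h$. Hence
\[
u_h(x+w_a)\le u_h(x+w_b)+\tfrac7{10}\delta\qquad(a,b\le L).
\]
Let $\mu_a$ be the law of $F(x+w_a+g)$ conditioned on the event $\norm g_\infty\le\log n$.
For large $n$ this event has probability at least $1-\delta/10$.
Taking $h=h_{y,r}$, we obtain
\[
\mu_a(B(y,r))\le u_h(x+w_a)+\tfrac1{10}\delta\le u_h(x+w_b)+\tfrac8{10}\delta\le\mu_b(B(y,2r))+\delta.
\]
Lemma~\ref{lem:select} now gives points $y_a\in\supp\mu_a$ forming a $2048$-ultrametric set.
Each $y_a$ equals $f(x_a)$ for some $x_a\in K$ with
\[
\norm{x_a-(x+w_a)}_p\le n^{1/p}(1+\log n)=o(T).
\]
The points $x+w_a$ form an exact copy of $P$, scaled by $T$.
So $\{x_1,\dots,x_L\}$ is a $D$-copy of $P$ when $n$ is large.
\end{proof}

Hilbert space needs a separate argument.

\begin{lem}\label{lem:line}
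$\ell^2\to(\ult_{2048})_\R$.
\end{lem}
\begin{proof}
Fix $P$ of size $L$ and $D>1$.
A small piece of a sphere is almost flat, so $P$ has a $\sqrt D$-copy $\{v_1,\dots,v_L\}$ on a finite-dimensional unit sphere.
Choose $\eta>0$ such that moving each $v_a$ by at most $2\eta$ always gives a $D$-copy of $P$.
Let $\delta$ be as in Lemma~\ref{lem:select}, and fix an integer $N\ge2/\delta$.
Take $n$ so large that the $v_a$ lie in $S^{n-1}$ and (G3) holds for $\eta$ and $\varepsilon=1/(LN)$.
Let $K\subseteq S^{n-1}$ be finite, with a Borel map $\pi:S^{n-1}\to K$ that moves points by at most $\eta$.

Given $f:K\to\R$, put $F=f\circ\pi$.
Partition the sphere into Borel sets $E_1,\dots,E_N$ of measure $1/N$ such that $F(x)\le F(x')$ whenever $x\in E_j$, $x'\in E_{j'}$ and $j<j'$.
By (G3) and a union bound over a random rotation, there are a rotation $O$ and points $x_{a,j}\in E_j$ within $\eta$ of $Ov_a$, for all $a$ and $j$.

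Let $\mu_a$ be the law of $F(x_{a,j})$ for uniform $j$.
If an interval contains $F(x_{a,j_1})$ and $F(x_{a,j_2})$, then it contains $F(x_{b,j})$ for all $j$ strictly between $j_1$ and $j_2$.
So its $\mu_a$-measure exceeds its $\mu_b$-measure by at most $2/N\le\delta$.
By Lemma~\ref{lem:select}, there are indices $j(a)$ such that the values $F(x_{a,j(a)})$ form a $2048$-ultrametric set.
The points $\pi(x_{a,j(a)})$ form the required copy of $P$.
\end{proof}

\begin{thm}\label{thm:ramsey}
If $p,q\in I$ and $q<p$, then $X_p\to(\ult_{2900})_{X_q}$.
\end{thm}
\begin{proof}
For $q\ge2$, use Lemma~\ref{lem:lp}. Let $q=0$.
We have $X_p\to(\ult_{2048})_\R$, by Lemma~\ref{lem:line} if $p=2$, and by Lemma~\ref{lem:lp} and $\R\subseteq\ell^2$ if $p>2$.
Apply this to the $2k$ coordinate functions of $f_1,\dots,f_k$.
A planar set whose two projections are $2048$-ultrametric is $2048\sqrt2$-ultrametric, and $2048\sqrt2<2900$.
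\end{proof}

\section{\texorpdfstring{$\non(\Mon(\ell^p))<\non(\Mon(\ell^q))$}{non(Mon(lp)) < non(Mon(lq))}}

Call a finite set \emph{tree-like} if it is $C$-ultrametric for some $C<3000$.
For $A\subseteq X_q$, let $\bbQ(A)$ consist of the finite partial functions from $A$ to $\omega$ with tree-like fibers, ordered by reverse inclusion.
This is a version of the $\sigma$-linked forcing of \cite{HZ12}.
The generic function is defined on all of $A$, and its fibers are monotone by (M2).
Thus $\bbQ(A)$ forces $A\in\Mon(X_q)$.

A \emph{basic ball} is an open ball of rational radius whose center is a finitely supported rational vector.
Consider a list $(B_1,n_1),\dots,(B_k,n_k)$, where the $B_j$ are pairwise disjoint basic balls and $n_j\in\omega$.
Call the list \emph{stable} if $\bigcup\{F_j:n_j=n\}$ is tree-like for every $n$ and all tree-like sets $F_j\subseteq B_j$.
The \emph{cell} of a stable list is the set of all conditions $\{(y_j,n_j):j\le k\}$ with $y_j\in A\cap B_j$.
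Finitely many conditions in one cell have a common extension if, for each $j$, their $j$-th points form a tree-like set.

\begin{lem}\label{lem:cells}
$\bbQ(A)$ is the union of its countably many cells. In particular, it is $\sigma$-linked.
\end{lem}
\begin{proof}
Let $\{(y_j,n_j):j\le k\}$ be a condition. The case $k\le1$ is trivial.
Otherwise, let $m$ be the least distance between two of the $y_j$, and choose $C<C'<3000$ such that all fibers are $C$-ultrametric.
Take disjoint basic balls $B_j\ni y_j$ of diameter at most $\varepsilon$.

Let $F_j\subseteq B_j$ be tree-like, and consider a chain in $\bigcup\{F_j:n_j=n\}$.
Chains inside a single $F_j$ satisfy the required bound.
Any other chain has a longest step of length $s\ge m-2\varepsilon$.
Replacing each of its points by the corresponding $y_j$, we see that its endpoints are at distance at most $C(s+2\varepsilon)+2\varepsilon$.
If $\varepsilon$ is small in terms of $m$, $C$ and $C'$, this is at most $C's$. So the list is stable.

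Sets with at most two points are tree-like, so any two conditions in a cell are compatible.
\end{proof}

In the next theorem $I$ is computed in the ground model, and the spaces $X_p$ are reinterpreted in each extension.
Small iterands are used to control the values, as in Brendle~\cite{Bre91}.

\begin{thm}\label{thm:non}
Let $\kappa$ be a non-increasing function from $I$ to the regular uncountable cardinals.
There is a ccc poset $\bbP$ that forces $\non(\Mon(X_p))=\kappa(p)$ for every $p\in I$.

Moreover, there are names $\dot x_{p,\alpha}$ $(\alpha<\kappa(0)^+)$ for points of $X_p$ such that every name $\dot F$ for a member of $\Mon(X_p)$ satisfies
\begin{equation}\label{eq:luzin}
\bigl|\{\alpha:\text{some condition forces }\dot x_{p,\alpha}\in\dot F\}\bigr|<\kappa(p).
\end{equation}
\end{thm}
\begin{proof}
Let $\bbP$ be a finite support iteration of length $\lambda=(2^{\kappa(0)})^+$, defined as follows.
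On a proper initial segment, we use one stage $\eta(p,\alpha)$ for each $p\in I$ and $\alpha<\kappa(0)^+$.
There we force with the basic balls of $X_p$, ordered by inclusion, and $\dot x_{p,\alpha}$ is the resulting Cohen point.
At each later stage we force with some $\bbQ(A)$, where $q\in I$ and $A\subseteq X_q$ is given by a ground model set of fewer than $\kappa(q)$ names.
The iteration is ccc by Lemma~\ref{lem:cells}.

Since $\lambda$ is regular and $\lambda^{\kappa(0)}=\lambda$, the usual bookkeeping ensures that every set of fewer than $\kappa(q)$ nice $\bbP$-names for points of $X_q$ is treated.
Hence $\bbP$ forces $\non(\Mon(X_q))\ge\kappa(q)$.
The reverse inequality follows from \eqref{eq:luzin}, which shows that $\{x_{p,\alpha}:\alpha<\kappa(p)\}\notin\Mon(X_p)$.

To prove \eqref{eq:luzin}, fix $p$.
We can write $\dot F=\bigcup_{c\ge1}\dot F_c$, where $c$ ranges over integers and $\dot F_c$ is forced to be $c$-monotone.
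As $\kappa(p)$ is regular and uncountable, we may assume that $\dot F$ itself is forced to be $c$-monotone.
By (M3), fix a finite $P\subseteq X_p$ that is not $4c$-monotone.

Cover each iterand by fewer than $\kappa(p)$ \emph{pieces}, indexed in the ground model.
For $\bbQ(A)$ with $A\subseteq X_q$ and $q<p$, the pieces are the cells, indexed by their lists.
Every other iterand is enumerated by fewer than $\kappa(p)$ names, because $\kappa(q)\le\kappa(p)$ for $q\ge p$.
Its pieces are the corresponding singletons.
Call $r\in\bbP$ \emph{determined} if, for each $\xi\in\supp r$, the condition $r{\restriction}\xi$ forces $r(\xi)$ into a piece with a specified index.
Induction on the length of the iteration shows that determined conditions are dense.

Suppose that \eqref{eq:luzin} fails.
For $\kappa(p)$ many $\alpha$, choose a determined $r_\alpha$ that forces $\dot x_{p,\alpha}\in\dot F$ and has $\eta(p,\alpha)$ in its support.
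After thinning out, we may assume the following.
\begin{enumerate}
\item The supports form a $\Delta$-system whose root contains none of the stages $\eta(p,\alpha)$ for the chosen $\alpha$.
\item At each stage in the root, all $r_\alpha$ use the same piece.
\item All $r_\alpha(\eta(p,\alpha))$ are the same basic ball $B$.
\end{enumerate}

Let $\xi_1<\dots<\xi_s$ be the stages in the root at which the piece is a cell.
Say that the cell at $\xi_l$ is given by $k_l$ balls in $X_{q_l}$, where $q_l<p$.
Put $D=2^{1/(s+1)}$ and $K_s=P$.
For $l=s,\dots,1$, let $K_{l-1}\subseteq X_p$ be given by Theorem~\ref{thm:ramsey} for $K_l$, $D$ and $k_l$ maps into $X_{q_l}$.
The defining property of $K_{l-1}$ is $\mathbf\Pi^1_1$, so it remains true in all forcing extensions.

By scaling and translating, we may assume that $K_0\subseteq B$.
For $v\in K_0$, choose basic balls $B_v\subseteq B$ containing $v$, so small that any map sending each $v$ into $B_v$ has distortion at most $2$.
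Take distinct indices $\alpha(v)$ from our family.
Let $r^v$ be $r_{\alpha(v)}$ with its value at $\eta(p,\alpha(v))$ strengthened to $B_v$.

We now go through the stages $\xi\in\bigcup_v\supp r^v$ in increasing order.
We maintain a set $J\subseteq K_0$, initially $K_0$, and a condition $t\in\bbP_\xi$ that extends $r^v{\restriction}\xi$ for all $v\in J$.
If $\xi$ is outside the root, it lies in only one support.
If $\xi$ is in the root and its piece is a singleton, then $t$ forces all $r^v(\xi)$ with $v\in J$ to be equal.
In both cases we extend $t$ past $\xi$ without changing $J$.

Suppose that $\xi=\xi_l$. Inductively, $J$ is a $D^{l-1}$-copy of $K_{l-1}$.
The condition $t$ forces that the $r^v(\xi)$ with $v\in J$ lie in one cell.
Their $j$-th points define maps $f_j:J\to X_{q_l}$ for $j\le k_l$.
By the choice of $K_{l-1}$, the condition $t$ forces that all $f_j[J']$ are tree-like for some $D^l$-copy $J'\subseteq J$ of $K_l$.
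Strengthen $t$ in $\bbP_\xi$ to decide such a $J'$.
Then put $t(\xi)=\bigcup_{v\in J'}r^v(\xi)$, which is forced to be a condition, and replace $J$ by $J'$.

At the end, $J$ is a $2$-copy of $P$ and $t$ extends every $r^v$ with $v\in J$.
So $t$ forces that $\{\dot x_{p,\alpha(v)}:v\in J\}$ is a $4$-copy of $P$ inside the $c$-monotone set $\dot F$.
This contradicts the choice of $P$.
\end{proof}

\section{\texorpdfstring{$\cov(\Mon(\ell^q))<\cov(\Mon(\ell^p))$}{cov(Mon(lq)) < cov(Mon(lp))}}

To separate the covering numbers as well, we intersect the forcing of Theorem~\ref{thm:non} with elementary submodels.
This method is due to Goldstern--Kellner--Mej\'ia--Shelah~\cite{GKMS22}.

\begin{thm}\label{thm:cov}
Assume GCH. Let $0=p_0<p_1<\dots<p_m$ belong to $I$, and let
\[
\aleph_1\le\kappa_m\le\dots\le\kappa_0\le\lambda_0\le\dots\le\lambda_m
\]
be regular cardinals. Then some ccc poset forces
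\[
\non(\Mon(X_{p_i}))=\kappa_i\quad\text{and}\quad\cov(\Mon(X_{p_i}))=\lambda_i\qquad(i\le m).
\]
\end{thm}
\begin{proof}
Define $\mu_{2m+1}=\lambda_m$ and $\mu_j=\mu_{j+1}^+$ for $j\le2m$.
Put $\nu_{2i}=\lambda_i$ and $\nu_{2i+1}=\kappa_i$.
Let $\bbP$ and $\dot x_{p,\alpha}$ be given by Theorem~\ref{thm:non} for a function with $\kappa(p_i)=\mu_{2i}$.

By (M1), every member of $\Mon(X_p)$ is contained in a set $\bigcup_{c\ge1}\overline{A_c}$, where each $A_c$ is countable and $c$-monotone.
We code such sets by reals, by enumerating the $A_c$.
Being a code and belonging to the coded set are Borel relations.
All names for points and codes below are nice names for reals.

Fix a large regular $\chi$ and a well-order $<^*$ of $H(\chi)$.
For $j=0,\dots,2m+1$ in turn, use GCH to choose elementary submodels $N^j_\alpha$ $(\alpha<\nu_j)$ of $(H(\chi),\in,<^*)$ such that:
\begin{enumerate}
\item $N^j_\alpha$ has size $\mu_j$, includes $\mu_j+1$, and is closed under sequences of length less than $\mu_j$;
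\item $N^j_\alpha$ contains as elements the objects fixed in the first paragraph, the chains chosen for smaller $j$, and every $N^j_\beta$ with $\beta<\alpha$.
\end{enumerate}
Each chain is increasing under inclusion. Put
\[
N=\bigcap_{j\le2m+1}\ \bigcup_{\alpha<\nu_j}N^j_\alpha.
\]
Then $N$ is an elementary submodel closed under countable sequences.
As $\bbP$ is ccc, it follows that $\bbP\cap N$ is a complete subforcing of $\bbP$, and that its nice names for reals are exactly the nice $\bbP$-names for reals in $N$.
A Borel statement about such names is forced by $\bbP\cap N$ if and only if it is forced by $\bbP$.
We show that $\bbP\cap N$ is as required. Fix $i\le m$.

For $a\in\prod_{j\le2i+1}\nu_j$, put $M_a=\bigcap_{j\le2i+1}N^j_{a(j)}$.
This set has size at most $\mu_{2i+1}$.
It belongs to $N^j_{a(j)}$ for $j<2i+1$ by closure under short sequences.
It belongs to $N^j_{a(j)+1}$ for $j=2i+1$, and to $N^j_0$ for $j>2i+1$, because it is definable there.
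Thus $M_a\in N$.

Now $\bbP$ forces $\non(\Mon(X_{p_i}))>\mu_{2i+1}$.
By elementarity, $N$ contains a name $\dot F_a$ for a coded member of $\Mon(X_{p_i})$ that is forced to contain every point of $X_{p_i}$ with a name in $M_a$.
Every subset of $N$ of size less than $\kappa_i$ is included in some $M_a$, since the $\nu_j$ with $j\le2i+1$ are regular and at least $\kappa_i$.
There are $\lambda_i$ indices $a$. So $\bbP\cap N$ forces
\[
\non(\Mon(X_{p_i}))\ge\kappa_i,\qquad\cov(\Mon(X_{p_i}))\le\lambda_i.
\]

For the opposite inequalities, let $j\in\{2i,2i+1\}$.
The ordinals $\gamma_\alpha=N^j_\alpha\cap\mu_j^+$ $(\alpha<\nu_j)$ are strictly increasing and below $\mu_j^+\le\kappa(0)^+$.
Each of them belongs to $N^k_0$ for $k<j$, since $\mu_j^+\le\mu_k$.
It is definable in $N^j_{\alpha+1}$, and in $N^k_0$ for $k>j$.
Hence these ordinals lie in $N$, and they are cofinal in $N\cap\mu_j^+$.

Let $\dot F\in N$ name a coded member of $\Mon(X_{p_i})$.
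Since $\kappa(p_i)\le\mu_j^+$, the set in \eqref{eq:luzin} has bounded intersection with $\mu_j^+$, and by elementarity there is a bound in $N\cap\mu_j^+$.
So in the extension by $\bbP\cap N$, each member of $\Mon(X_{p_i})$ contains $x_{p_i,\gamma_\alpha}$ for only boundedly many $\alpha<\nu_j$.
As $\nu_j$ is regular, fewer than $\nu_j$ members of the ideal cannot cover these points. Therefore
\[
\non(\Mon(X_{p_i}))\le\nu_j\le\cov(\Mon(X_{p_i})).
\]
Taking $j=2i+1$ and $j=2i$ gives the two remaining inequalities.
\end{proof}

\section*{Declaration of generative AI}
The proofs and the text of this paper were produced by an AI system, Anthropic's Claude.
They have not been refereed.

\begin{thebibliography}{GKMS22}

\bibitem[Aha74]{Aha74}
I.~Aharoni, Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$,
\emph{Israel J. Math.} 19 (1974), 284--291.

\bibitem[AB15]{AB15}
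F.~Albiac and F.~Baudier, Embeddability of snowflaked metrics with applications to the nonlinear geometry of the spaces $L_p$ and $\ell_p$ for $0<p<\infty$,
\emph{J. Geom. Anal.} 25 (2015), 1--24.

\bibitem[Ass83]{Ass83}
P.~Assouad, Plongements lipschitziens dans $\R^n$,
\emph{Bull. Soc. Math. France} 111 (1983), 429--448.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities},
Oxford University Press, 2013.

\bibitem[Bre91]{Bre91}
J.~Brendle, Larger cardinals in Cicho\'n's diagram,
\emph{J. Symbolic Logic} 56 (1991), 795--810.

\bibitem[GGK04]{GGK04}
S.~Geschke, M.~Goldstern and M.~Kojman, Continuous Ramsey theory on Polish spaces and covering the plane by functions,
\emph{J. Math. Log.} 4 (2004), 109--145.

\bibitem[GKMS22]{GKMS22}
M.~Goldstern, J.~Kellner, D.~A.~Mej\'ia and S.~Shelah, Cicho\'n's maximum without large cardinals,
\emph{J. Eur. Math. Soc.} 24 (2022), 3951--3967.

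\bibitem[GHM17]{GHM17}
O.~Guzm\'an, M.~Hru\v{s}\'ak and A.~Mart\'inez-Celis, Cardinal invariants of strongly porous sets,
\emph{J. Log. Anal.} 9 (2017).

\bibitem[HZ12]{HZ12}
M.~Hru\v{s}\'ak and O.~Zindulka, Cardinal invariants of monotone and porous sets,
\emph{J. Symbolic Logic} 77 (2012), 159--173.

\bibitem[KMZ14]{KMZ14}
T.~Keleti, A.~M\'ath\'e and O.~Zindulka, Hausdorff dimension of metric spaces and Lipschitz maps onto cubes,
\emph{Int. Math. Res. Not.} 2014, no.~2, 289--302.

\bibitem[MN08]{MN08}
M.~Mendel and A.~Naor, Metric cotype,
\emph{Ann. of Math.} 168 (2008), 247--298.

\bibitem[Nao12]{Nao12}
A.~Naor, An application of metric cotype to quasisymmetric embeddings,
in \emph{Metric and Differential Geometry}, Progr. Math. 297, Birkh\"auser, 2012, 175--178.

\bibitem[NZ12]{NZ12}
A.~Nekvinda and O.~Zindulka, Monotone metric spaces,
\emph{Order} 29 (2012), 545--558.

\bibitem[Now06]{Now06}
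P.~W.~Nowak, On coarse embeddability into $\ell_p$-spaces and a conjecture of Dranishnikov,
\emph{Fund. Math.} 189 (2006), 111--116.

\bibitem[Ver18]{Ver18}
R.~Vershynin, \emph{High-Dimensional Probability},
Cambridge University Press, 2018.

\bibitem[Zin12]{Zin12}
O.~Zindulka, Universal measure zero, large Hausdorff dimension, and nearly Lipschitz maps,
\emph{Fund. Math.} 218 (2012), 95--119.

\end{thebibliography}

\end{document}
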